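\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tp}{top}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf Optimal quasi-tree-partitions of graphs\\ with an excluded subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wood showed that $K_{s,t}$-subgraph-free graphs with tree-width $k$ have clean $(s-1)$-quasi-tree-partitions of width $O(tk^s)$. We show that the optimal width is $\Theta(t\binom ks)$ whenever $2\leq s\leq t$ and $s<k$, with absolute implied constants. More generally, we improve the width and weight in their theorem for sparse graphs, and give matching lower bounds. The width bound is then extended to a wider class of graphs, where we also attain the exact optimal weight.
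\end{abstract}

\section{Introduction}

Graphs of bounded tree-width can be cut into small pieces arranged in a tree. If the maximum degree is also bounded, then the pieces can be taken to be disjoint. Liu and Wood \cite{LW} extended this fact to graphs that exclude a complete bipartite subgraph. This paper determines how small the pieces can be in their setting.

We start with the definitions.\footnote{Graphs are finite and simple. Every constant hidden by $O$, $\Omega$ or $\Theta$ is absolute; in particular, it does not depend on $s$.} A \defn{tree-decomposition} of a graph $G$ assigns a \defn{bag} of vertices to each node of a tree, so that each edge is contained in a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \defn{tree-width} $\tw(G)$ is the least $k$ for which all bags can have size at most $k+1$. In a \defn{tree-partition} the bags partition $V(G)$, and each edge lies within one bag or joins the bags of adjacent nodes. Its \defn{width} is the largest size of a bag.

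Graphs with tree-width $k\geq1$ and maximum degree $\Delta$ have tree-partitions of width $O(k\Delta)$, by an argument due to a referee of Ding and Oporowski \cite{DO}. Wood \cite{Wood09} showed that this order is optimal. Distel, Kaul, Kaul and Wood \cite{DKKW} obtained width at most $(k+1)(8\Delta-3)$ using a tree of maximum degree less than $4\Delta$.

Bounding the degree amounts to excluding $K_{1,t}$ as a subgraph. Excluding $K_{s,t}$ with $s\geq2$ calls for a looser structure. Let $T$ be a rooted tree, and let $(B_x)_{x\in V(T)}$ be a partition of $V(G)$. Suppose that each edge lies within one bag, or joins the bags of a node and one of its ancestors. A neighbour of $v\in B_x$ is \defn{far} if it lies in the bag of an ancestor of $x$ other than the parent. We have a \defn{clean $(s-1)$-quasi-tree-partition} if no vertex has more than $s-1$ far neighbours. Its \defn{width} is $\max_x|B_x|$ and its \defn{degree} is the maximum degree of $T$. Let $D_x$ be the union of the bags of $x$ and its descendants. The \defn{load} of $x$ consists of those vertices in bags of non-parent ancestors of $x$ that have a neighbour in $D_x$. The \defn{weight} is the largest size of a load. These definitions are equivalent to those in \cite{LW}.

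Finally, $\rho(G)$ denotes the largest minimum degree of a graph $J$ such that $G$ contains the \defn{$1$-subdivision} of $J$, obtained by subdividing each edge once. Since $\rho(G)\leq\tw(G)$, we always take $\rho\leq k$ below.

\begin{thm}[\cite{LW}]\label{LWthm}
If $G$ is $K_{s,t}$-subgraph-free, $\tw(G)\leq k$ and $\rho(G)\leq\rho$, then $G$ has a clean $(s-1)$-quasi-tree-partition of width $O(t\rho^{s-1}k)$, degree $O(t\rho^{s-1})$ and weight $O(k)$.
\end{thm}

For $s\geq2$, the precise form of this result \cite[Theorem~13]{LW} has width $18\lambda(k+1)$, degree $6\lambda$ and weight $12k+11$, where $\lambda=1+\rho+(t-1)\binom{\rho}{s-1}$. We know of no subsequent improvement. Liu and Wood applied it to clustered colouring. Liu and Luo \cite{LL} have since used quasi-tree-partitions, with bags of restricted structure instead of bounded size, to colour graphs with no subdivision of a given complete graph.

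The optimal width turns out to be governed by
\[\nu:=\binom{\rho}{s}+(k-\rho)\binom{\rho}{s-1},\]
the maximum number of $s$-cliques in a $\rho$-degenerate graph on $k$ vertices. The following is our main result.

\begin{thm}\label{Main}
Let $s,t,k,\rho\in\NN$ with $s\geq2$ and $\rho\leq k$. If $G$ is $K_{s,t}$-subgraph-free, $\tw(G)\leq k$ and $\rho(G)\leq\rho$, then $G$ has a clean $(s-1)$-quasi-tree-partition of width $O(t\nu+\rho k)$, degree $O(t\binom{\rho}{s-1}+\rho)$, and weight less than $k+k/\rho+3$.
\end{thm}

By symmetry one may take $s\leq t$. If also $s<\rho$, then the width is $O(t\nu)$ by \eqref{absorb} below, and this cannot be improved.

\begin{thm}\label{Lower}
Let $2\leq s<\rho\leq k$ and $t\geq s$. There is a $K_{s,t}$-subgraph-free graph $G$ with $\tw(G)\leq k$ and $\rho(G)\leq\rho$, such that every clean $(s-1)$-quasi-tree-partition of $G$ has width or weight $\Omega(t\nu)$. If $t\geq5$, then the width is $\Omega(t\nu)$, whatever the weight.
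\end{thm}

Taking $\rho=k$ gives $\nu=\binom ks$, and the two theorems yield the following.

\begin{cor}\label{TW}
For $2\leq s\leq t$ and $s<k$, every $K_{s,t}$-subgraph-free graph with tree-width at most $k$ has a clean $(s-1)$-quasi-tree-partition of width $O(t\binom ks)$, degree $O(t\binom{k}{s-1})$ and weight at most $k+3$. For all such $s,t,k$, this width is optimal up to an absolute constant factor.
\end{cor}

(For $s\geq k$, an elimination tree gives width $1$.) In order of magnitude, Corollary~\ref{TW} saves a factor of at least $s!$ on the bound $O(tk^s)$ stated in \cite{LW}, and a factor of $sk/(k-s+1)\geq s$ on the precise bound proved there. For fixed $s$ these factors are bounded, and Theorem~\ref{Lower} shows that this is unavoidable. We do not optimise the absolute constants, which are larger than those in \cite{LW}. Theorem~\ref{Lower} is proved in Section~\ref{SecLower}, and Theorem~\ref{Main} in Section~\ref{SecI}.

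Section~\ref{SecII} allows large complete bipartite subgraphs, at the cost of the degree bound. Say $G$ is \defn{$(s,t)$-scattered} if for every set $A$ of $s$ vertices, each component of $G-A$ contains fewer than $t$ common neighbours of $A$. This holds in particular when $G$ is $K_{s,t}$-subgraph-free.

\begin{thm}\label{Scattered}
Let $s,t,k,\rho\in\NN$ with $s\geq2$ and $\rho\leq k$. If $G$ is $(s,t)$-scattered, $\tw(G)\leq k$ and $\rho(G)\leq\rho$, then $G$ has a clean $(s-1)$-quasi-tree-partition of width $O(t\nu+\rho k)$ and weight at most $k-1$.
\end{thm}

Liu and Wood also studied graphs with no `1-extension' of $K_{s,a}$ and no `skewered' $K_{s,b}$, where $a,b\geq2$. They obtained width $O(((s+ab)ab+k)\rho^{s-1}k)$ for clean partitions, and $O((s+ab)ab\rho^{s-1}k)$ without cleanness \cite[Theorems~6 and~7]{LW}. The first lemma of \cite[Section~6]{LW} says that these graphs are $(s,(a-1)(b-1)+1)$-scattered. So for $s\geq2$, Theorem~\ref{Scattered} improves both bounds to $O(ab\nu+\rho k)$, which is $O(ab\rho^{s-1}k)$, with a clean partition.

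For graphs of Euler genus $g$, the width in \cite[Corollary~5]{LW} is $O((g+1)^2k)$. Using Euler's formula directly in our construction makes the dependence on $g$ additive.

\begin{cor}\label{Surface}
Every graph with Euler genus $g$ and tree-width at most $k\in\NN$ has a clean $2$-quasi-tree-partition of width $O(k+g)$, degree $O(1+g/k)$ and weight at most $2k+2$.
\end{cor}

\subsection{Degree and Weight}

The other two parameters cannot be reduced much, even if the width may be an arbitrary function of $s,t,k,\rho$.

\begin{thm}\label{DegWeight}
Let $2\leq s<\rho\leq k$, $t\geq s$ and $w\in\NN$. For each of the following statements there is a $K_{s,t}$-subgraph-free graph $G$ with $\tw(G)\leq k$ and $\rho(G)\leq\rho$, all of whose clean $(s-1)$-quasi-tree-partitions of width at most $w$ satisfy it:
\begin{enumerate}[(a)]
\item the degree is at least $(t-2)\binom{\rho-1}{s-1}$;
\item the weight is at least $k-1$.
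\end{enumerate}
\end{thm}

Thus the weight in Theorem~\ref{Scattered} is exactly optimal, and the weight in Theorem~\ref{Main} is asymptotically optimal as $\rho\to\infty$. The degree in Theorem~\ref{Main} has optimal order when $t\geq3$ and $s\leq\rho/2$. We leave open the optimal degree outside this range, the optimal width when $\rho\leq s<k$, and whether unbounded weight helps when $t\leq4$.

\section{Preliminaries}

For $X\subseteq V(G)$, let $N_G(X)$ and $N_G^{\geq s}(X)$ be the sets of vertices outside $X$ with at least one, respectively at least $s$, neighbours in $X$. A vertex of $D\subseteq V(G)$ is \defn{forced} if it has at least $s$ neighbours outside $D$, and $F(D)$ is the set of forced vertices of $D$. We identify components with their vertex-sets. The lowest common ancestor of nodes $x$ and $y$, which may be one of them, is $x\wedge y$.

A graph is \defn{$d$-degenerate} if each subgraph has minimum degree at most $d$. Its vertices can then be ordered so that the $j$-th has at most $\min\{j-1,d\}$ earlier neighbours. Hence, as in \cite{Wood07}, if it has at most $n$ vertices, where $n\geq d$, then its number of $s$-cliques is at most
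\begin{equation}\label{cliques}
\tbinom ds+(n-d)\tbinom d{s-1}.
\end{equation}
Note that
\begin{equation}\label{nuupper}
\nu\leq(k-\rho+\rho/s)\tbinom{\rho}{s-1}\leq k\tbinom{\rho}{s-1}.
\end{equation}
If $2\leq s<\rho$ and $t\geq s$, then
\begin{equation}\label{absorb}
t\nu\geq\rho\tbinom{\rho-1}{s-1}+(k-\rho)\rho\geq\rho(k-1).
\end{equation}

We use the following count, which is adapted in \cite{LW} from Ossona de Mendez, Oum and Wood \cite{OOW}.

\begin{lem}[{\cite[Lemma~11]{LW}}]\label{Growth}
If $s\geq2$, $G$ is $K_{s,t}$-subgraph-free and $\rho(G)\leq\rho$, then $|N_G^{\geq s}(X)|\leq(\rho+(t-1)\binom{\rho}{s-1})|X|$ for all $X\subseteq V(G)$.
\end{lem}

Consider a clean $(s-1)$-quasi-tree-partition of width at most $w$. The \defn{depth} $d(x)$ of a node is its distance from the root, and $d(v):=d(x)$ for $v\in B_x$. Three facts follow from the definition.
\begin{enumerate}[(P1)]
\item Each vertex of $N_G(D_x)$ is in the bag of an ancestor of $x$, and $F(D_x)\subseteq B_x$.
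\item Each vertex $v$ has at most $s-1+2w$ neighbours of depth at most $d(v)$.
\item A connected set of vertices, all of depth at least $j$, lies in $D_x$ for a single node $x$ of depth $j$.
\end{enumerate}

\section{Lower Bounds}\label{SecLower}

This section proves Theorems~\ref{Lower} and~\ref{DegWeight}. Each graph below has an independent set $P$ of \defn{apex} vertices. Given a clean $(s-1)$-quasi-tree-partition, let $d_P$ be the greatest depth of an apex. A vertex is \defn{anchored} if it has $s-1$ apex neighbours and depth at least $d_P+2$. Those neighbours are far, so:
\begin{enumerate}[(P4)]
\item Each non-apex neighbour of an anchored vertex $v$ has depth at least $d(v)-1$. Thus adjacent anchored vertices are in the same bag or in adjacent bags.
\end{enumerate}

\begin{lem}\label{Test}
Let $2\leq s\leq t$. Suppose that $G-P$ has no $4$-cycle, that no vertex has $s$ apex neighbours, and that any $s-1$ apexes together with one non-apex vertex have fewer than $t$ common neighbours. Then $G$ is $K_{s,t}$-subgraph-free.
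\end{lem}

\begin{proof}
In a copy of $K_{s,t}$, some side has at most one non-apex vertex. That side has at most $s-1$ apexes and at least $s$ vertices. So it consists of $s-1$ apexes and one other vertex, and the opposite side has $t$ vertices. This is a contradiction.
\end{proof}

The first construction attaches many short paths along the rows of a grid, an idea taken from Wood's lower bound for tree-partitions \cite{Wood09}. In the next three proofs we consider a partition that violates the claimed bound. Its width is therefore bounded in advance, and we take $n$ to be sufficiently large compared with this bound and the other parameters.

\begin{lem}\label{Grid}
Let $2\leq s<p$, $t\geq\max\{s,5\}$ and $\ell\geq2$. There is a $K_{s,t}$-subgraph-free graph $G$ with $\tw(G)\leq p+\ell$ and $\rho(G)\leq p$, such that every clean $(s-1)$-quasi-tree-partition of $G$ has width at least $\frac1{30}t\ell\binom p{s-1}$.
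\end{lem}

\begin{proof}
Let $|P|=p$ and $\tau:=\lfloor(t-1)/2\rfloor\geq t/3$. For each $a\in P$, fix a set $P_a$ of $s-1$ apexes including $a$. Let $\Gamma_a$ be a new grid with $\ell$ rows and $n$ columns, with each edge subdivided twice. Call its original vertices \defn{main}. Join every vertex of $\Gamma_a$ to all of $P_a$. For each ordered pair $(u,v)$ of main vertices that are consecutive in a row of $\Gamma_a$, and each $(s-1)$-set $A\subseteq P$ other than $P_a$, add $\tau$ \defn{links}. A link is a path $uzz'v$ with $z,z'$ new, where $z$ is also joined to all of $A$.

Lemma~\ref{Test} applies, since $\max\{4,2\tau\}<t$. Also $\tw(G-P)\leq\ell$, so $\tw(G)\leq p+\ell$. Suppose that $G$ contains the $1$-subdivision of a graph $J$ with minimum degree greater than $p$. Vertices that are neither main nor apex have degree at most $s+1\leq p$. So each vertex of $J$ is main or an apex, and some vertex $u$ of $J$ is main. Main vertices are at distance at least $3$ in $G-P$. Hence each subdivided edge at $u$ contains an apex, and these apexes are distinct. So $\deg_J(u)\leq p$, a contradiction. Thus $\rho(G)\leq p$.

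Consider a partition of width $w$ with tree $T$, and let $a$ be a deepest apex. By (P2), at most $s-1+2w$ vertices of $\Gamma_a$ have depth at most $d_P$. So a long subgrid, formed by consecutive columns and the paths between them, has all depths greater than $d_P$. By (P3), at most $w$ of its vertices have depth $d_P+1$. Hence some subgrid $\Gamma$ with $w+1$ columns has all its vertices anchored. By (P4), the bags induce a tree-partition of $\Gamma$.

We claim that for some node $y$ with parent $x$, every row of $\Gamma$ has a main vertex in $D_y$ and a main vertex outside $D_y$. Otherwise, direct each edge of $T$ towards a side whose bags contain all main vertices of some row. Let $o$ be a sink. Some subdivided column avoids $B_o$, and so lies in the bags of one component of $T-o$. It contains a main vertex of every row, contradicting the direction of the edge between that component and $o$.

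In each row choose consecutive main vertices $u\notin D_y$ and $v\in D_y$. The path of length $3$ between them in $\Gamma$ has an edge between $B_x$ and $B_y$. So $d(u)\geq d(x)-2$, and $D_y$ contains no apex. Consider a link $uzz'v$.
\begin{itemize}
\item If $z\in D_y$, then $z\in F(D_y)\subseteq B_y$.
\item If $z'\notin D_y$, then $z'\in B_x$, by (P1) and by (P4) applied to $v$.
\item If $z\notin D_y$ and $z'\in D_y$, then $z$ is in the bag of an ancestor of $y$. Moreover $d(z)\geq d(x)-3$, by (P4) applied to $u$.
\end{itemize}
So the bags of $y$ and its four nearest ancestors contain an inner vertex of each of these links. Therefore $5w\geq\ell\tau(\binom p{s-1}-1)\geq\frac16t\ell\binom p{s-1}$.
\end{proof}

A variation handles small $t$.

\begin{lem}\label{SmallT}
Let $2\leq s<p$ and $\ell\geq2$. There is a $K_{s,s}$-subgraph-free graph $G$ with $\tw(G)\leq p+\ell$ and $\rho(G)\leq p$, such that every clean $(s-1)$-quasi-tree-partition of $G$ has width or weight at least $\frac19\ell\binom p{s-1}$.
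\end{lem}

\begin{proof}
Let $|P|=p$. Take one subdivided grid as above, with no edges to $P$. Split the $(s-1)$-subsets of $P$ into two families, each containing at least a third of them. For $(u,v)$ consecutive in a row, add one link $uzz'v$ for each set in the first family if $v$ is to the right of $u$, and one for each set in the second family otherwise. Lemma~\ref{Test} applies with $t=s$. The bounds on $\tw(G)$ and $\rho(G)$ follow as before.

Suppose that the width and weight are at most $w$. Then $|N_G(D_x)|\leq2w$ for every node $x$. A \defn{run} consists of consecutive columns and all paths and links between them. Let $f(x)$ be the greatest number of columns in a run contained in $D_x$. At the root, $f=n$. By (P3), if $f(x)>w$ then $x$ has a child $y$ with $f(y)\geq(f(x)-w)/(w+1)$. So some node $y$ has $1\leq f(y)\leq n/(8w+2)$.

A two-column run that meets both $D_y$ and its complement contains a vertex of $N_G(D_y)$, so there are at most $4w$ such runs. Hence the columns split into at most $4w+1$ runs, each of which is a single column, is inside $D_y$, or is outside $D_y$. So at least $n/2$ columns avoid $D_y$. If $D_y$ contained an apex $a$, then all but two of these columns would start a path $uza$ containing its own vertex of $N_G(D_y)$. This is impossible, so $D_y\cap P=\emptyset$.

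Some column is inside $D_y$ and some column is outside. So each row has consecutive main vertices $u\notin D_y$ and $v\in D_y$. For each link $uzz'v$, either $z\in F(D_y)\subseteq B_y$, or one of $z,z'$ is in $N_G(D_y)$. Thus $3w\geq\frac13\ell\binom p{s-1}$.
\end{proof}

When $s$ is close to $k$ we need a thinner graph.

\begin{lem}\label{Strip}
Let $2\leq s<k$ and $t\geq\max\{s,10\}$. There is a $K_{s,t}$-subgraph-free graph $G$ with $\tw(G)\leq k$ and $\rho(G)\leq\max\{k-1,s+1\}$, such that every clean $(s-1)$-quasi-tree-partition of $G$ has width at least $\frac1{30}t\binom{k-2}{s-2}$.
\end{lem}

\begin{proof}
Let $|P|=k-2$ and $\tau:=\lfloor(t-2)/2\rfloor\geq\max\{4,t/3\}$. For each $a\in P$, take a new sequence $v_1,\dots,v_n$ of vertices adjacent to $a$. For each $i\in\{2,\dots,n-2\}$, each $v\in\{v_{i-1},v_{i+2}\}$ and each $(s-2)$-set $A\subseteq P$, add $\tau$ pairs $(z,z')$ of new vertices, with
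\[N_G(z)=A\cup\{v_i,v_{i+1},z'\}\quad\text{and}\quad N_G(z')=\{z,v\}.\]
The bags $P\cup\{v_j,v_{j+1},v_{j+2}\}$, $A\cup\{v_i,v_{i+1},v,z\}$ and $\{z,z',v\}$ show that $\tw(G)\leq k$.

Consider a copy of $K_{s,t}$. It contains no $z'$, as otherwise $s=2$ and $3=\deg(z)\geq t$. It contains some $z$, since deleting all the pairs leaves a forest. So one side is $A\cup\{v_i,v_{i+1}\}$ and the other has $t$ vertices. But this set has at most $2\tau+1<t$ common neighbours.

Suppose that $G$ contains the $1$-subdivision of a graph $J$ with minimum degree greater than $\max\{k-1,s+1\}$. Then $J$ consists of apexes and vertices $v_i$, and includes one of the latter. Take the first such $v_i$ in its sequence. Each subdivided edge at $v_i$ contains an apex or ends at $v_{i+1}$. So $\deg_J(v_i)\leq k-1$, a contradiction.

Consider a partition of width $w$, and the sequence attached to a deepest apex. By (P2), a long interval of this sequence has all depths greater than $d_P$. Let $\mu_i:=\max\{d(v_i),d(v_{i+1})\}$. We claim that within this interval there are $i$, a vertex $u\in\{v_i,v_{i+1}\}$ of depth $\mu_i$, and a vertex $v\in\{v_{i-1},v_{i+2}\}$ of depth at least $\mu_i$, with $u$ and $v$ in different bags. Otherwise, away from the ends of the interval, $\mu_i$ is a constant $\mu$, and vertices of depth $\mu$ whose indices differ by at most $2$ share a bag. That bag would have more than $w$ vertices.

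Say $u\in B_x$, and consider the $g:=\tau\binom{k-2}{s-2}$ pairs added for $i$ and $v$. Each has $d(z)\leq d(u)+1$, since otherwise $z$ has $s$ far neighbours. By (P2), all but $2(s-1+2w)$ of them have $d(z)=d(u)+1$ and $d(z')>d(v)$. For such a pair, $z\in B_y$ for a child $y$ of $x$, and $z'\in D_y$. Now $v$ is in the bag of an ancestor of the node containing $z'$, and $d(v)\geq d(x)$, and $v\notin B_x$. So $v\in D_y$, which means that $y$ is the same for all these pairs. Hence $g\leq5w+2(s-1)$. Since $g\geq4(s-1)$, we obtain $w\geq g/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
By Lemmas~\ref{Grid} and~\ref{SmallT}, it suffices to find $p$ with $s<p\leq\min\{\rho,k-2\}$ and $(k-p)\binom p{s-1}=\Omega(\nu)$.

If $\rho\geq4s$, let $p:=\rho-\lceil\rho/2s\rceil$. Then $p\geq\rho/2$ and $\rho-p\leq\rho/s$, so
\[\binom{\rho}{s-1}\Big/\binom p{s-1}=\prod_{i=p+1}^{\rho}\frac{i}{i-s+1}\leq\Big(1+\frac{4s}{\rho}\Big)^{\rho/s}\leq e^4.\]
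Also $k-p\geq\frac12(k-\rho+\rho/s)$, and we are done by \eqref{nuupper}. If $\rho<4s$ and $k\geq\rho+2$, then $p:=\rho$ works, again by \eqref{nuupper}.

In the remaining case, $\rho\in\{k-1,k\}$ and $k\leq4s$. Then $\nu=\binom ks\leq32\binom{k-2}{s-2}$. If $t\geq10$, apply Lemma~\ref{Strip}. Otherwise $t\nu=O(1)$ and there is nothing to prove.
\end{proof}

Part (a) of the next proof extends the argument for tree-partitions in \cite{DKKW}.

\begin{proof}[Proof of Theorem~\ref{DegWeight}]
(a) We may assume $t\geq3$. Let $|P|=\rho-1$ and $\Delta:=(t-2)\binom{\rho-1}{s-1}\geq2$. Choose $h$ with $\Delta^h>w(h+1)(\Delta-1)^h$. For each $a\in P$, take many complete $\Delta$-ary trees of height $h$, and join each root to $s-1$ apexes including $a$. For each non-leaf vertex and each $(s-1)$-set $A\subseteq P$, join $t-2$ of its children to $A$, using each child once. Lemma~\ref{Test} applies, and $\rho(G)\leq\tw(G)\leq\rho$.

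Suppose that a partition has width at most $w$ and degree less than $\Delta$. By (P2) and the degree bound, only boundedly many neighbours of a deepest apex have depth at most $d_P+h+1$. So one of the trees has its root in a bag $B_x$ with $d(x)\geq d_P+h+2$. By (P4) and induction on $j$, the vertices at level $j$ of this tree are anchored and lie in bags within distance $j$ of $x$. So $\Delta^h$ vertices lie in at most $(h+1)(\Delta-1)^h$ bags, a contradiction.

(b) Let $|P|=k-1$. Take a long path $v_1\dots v_n$, and join each $v_i$ to each apex by a new path of length $3$. Then $\tw(G)\leq k$ and $G$ has no $4$-cycle. Only the $v_i$ have two neighbours of degree at least $3$, so $\rho(G)\leq2$. Let $L_i$ consist of $v_i$ and the inner vertices of its $k-1$ paths to $P$.

Suppose that a partition has width at most $w$ and weight at most $k-2$. Let $B_x$ contain a deepest apex. Since $|B_x\cup N_G(D_x)|\leq2w+k$, some $w+1$ consecutive sets $L_i$ avoid $B_x\cup N_G(D_x)$. Their union is connected and has a neighbour in $B_x$, so it lies in $D_y$ for a child $y$ of $x$. One of these $L_i$ avoids $B_y$, and so lies in $D_{y'}$ for a child $y'$ of $y$. The load of $y'$ then contains $P$, a contradiction.
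\end{proof}

\section{Structural Results I}\label{SecI}

This section proves Theorem~\ref{Main}. As in \cite{DO,Wood09,LW}, we repeatedly form a bag from the forced vertices and a separator. The new ingredient is the choice of separator. Most of the $s$-sets that can force a vertex come from bags of a tree-decomposition that are almost contained in the separator, and it is cheap to add the rest of such a bag. We balance these two effects at all scales simultaneously.

\subsection{Separators}

Fix $k\in\NN$ and a graph $G$ with $\tw(G)\leq k$. Add a disjoint clique $R$ of $k+1$ new vertices. The resulting graph has a tree-decomposition $(\beta_x)_{x\in V(U)}$ in which all bags have size $k+1$ and adjacent bags share exactly $k$ vertices \cite{Bod}. Root $U$ at a node with bag $R$. Let $H$ be obtained by making every bag a clique. Let $\tp(v)$ be the highest node whose bag contains $v$. Each non-root node is $\tp(v)$ for exactly one vertex $v$, and $v\in V(G)$.

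For a subtree $U'$ and $X\subseteq V(H)$, let $\|U'\|_X$ be the number of $v\in X\setminus R$ with $\tp(v)\in V(U')$. A vertex in some bag of $U'$ is either in the highest bag of $U'$, or has its top at another node of $U'$.

Let $R\subseteq Z\subseteq V(H)$. The \defn{cost} of a node $x$ is $c(x):=|\beta_x\setminus Z|$. A \defn{$Z$-piece} is a component $C$ of $H-Z$. The nodes whose bags meet $C$ form a subtree $U_C$, and these subtrees are pairwise disjoint. The highest node $x_C$ of $U_C$ is the top of a vertex of $C$, and $c(x_C)=1$. Moreover,
\begin{equation}\label{boundary}
N_H(C)=\bigcup_{x\in V(U_C)}(\beta_x\cap Z)\quad\text{and}\quad|N_H(C)|=k+\|U_C\|_Z.
\end{equation}
For $m\in\NN$, say $Z$ is \defn{$m$-fine} if every $Z$-piece $C$ satisfies the following.
\begin{enumerate}[(F1)]
\item $\|U_C\|_Z\leq14(k+1)$, and hence $|N_H(C)|\leq29k$.
\item For each $i\in\NN$, the nodes of $U_C$ with cost at most $im$ are covered by at most two subtrees $U'$ of $U_C$, each with $\|U'\|_Z\leq840\,i^2m$.
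\end{enumerate}

The next lemma is the main step. Closing a set of nodes under lowest common ancestors is a standard tool (see \cite[Lemma~8]{Grid}), but it adds a whole bag at a time. We instead take the closure separately in each colour class of $H$.

\begin{lem}\label{Fine}
For each $m\in\NN$, every set $Y$ with $R\subseteq Y\subseteq V(H)$ is contained in an $m$-fine set $Z$ with $|Z|\leq6|Y|$.
\end{lem}

\begin{proof}
Working down from the root, colour $V(H)$ with $k+1$ colours so that each bag has one vertex of each colour. For a colour $j$, the subtrees of $U$ belonging to the vertices of colour $j$ partition $V(U)$. Contracting them gives a rooted tree $U^j$ on the vertices of colour $j$, and this contraction preserves $\wedge$. Call a set of vertices \defn{closed} if, for each $j$, its vertices of colour $j$ are closed under $\wedge$ in $U^j$. For closed $Z$, comparing colours gives
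\begin{equation}\label{meet}
c(x\wedge y)\leq c(x)+c(y).
\end{equation}
After adding a vertex $v$ to a closed set, at most one more vertex is needed to restore closure, namely the lowest $v\wedge u$ over old vertices $u$ of the same colour. In particular, $Y$ has a closed superset of size at most $2|Y|$.

For real $z\geq0$, let
\[\theta_1(z):=\max\{0,z-\sqrt{mz}\},\qquad\theta_2(z):=\max\{0,z-7(k+1)\},\qquad\theta:=\theta_1+\theta_2.\]
Each $\theta_j$ is convex, non-decreasing, $1$-Lipschitz and zero at $0$, and hence superadditive. Choose a closed set $Z\supseteq Y$ minimising
\[\Phi(Z):=|Z|+\sum_{Z\text{-pieces }C}\theta(\|U_C\|_Z).\]
Since $\Phi$ lies between the size of its argument and three times that size, $|Z|\leq6|Y|$.

Fix a $Z$-piece $C$. Write $\|\cdot\|$ for $\|\cdot\|_Z$, and let $n:=\|U_C\|$. For a node $x$ of $U_C$, call the components of $U_C-x$ its \defn{branches}, and let
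\[b(x):=\min\{n/2,\;n-\max\|U'\|\},\]
where the maximum is over the branches $U'$ of $x$ (and is $0$ if there are none). We claim that, with $b:=b(x)$,
\begin{equation}\label{gain}
\theta(2b)-2\theta(b)\leq6c(x).
\end{equation}

To see this, take a closed set $Z'\supseteq Z\cup\beta_x$ with $|Z'\setminus Z|\leq2c(x)$. The subtree of each $Z'$-piece is contained in a branch of $x$, or in the subtree of a $Z$-piece other than $C$. Each new vertex contributes $1$ to $|Z'|$, and at most $2$ to the sum in $\Phi(Z')$. So by superadditivity,
\[0\leq\Phi(Z')-\Phi(Z)\leq6c(x)-\theta(n)+\sum_{\text{branches }U'}\theta(\|U'\|).\]
The last sum is at most $\theta(n-b)+\theta(b)$. If $b<n/2$, this follows from superadditivity. If $b=n/2$, then every branch has $\|U'\|\leq b$, and it follows from convexity. Finally, $\theta(n)-\theta(n-b)\geq\theta(2b)-\theta(b)$ by convexity. This proves \eqref{gain}.

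Each $\theta_j$ contributes a non-negative amount to the left side of \eqref{gain}. If $b\geq7(k+1)$, then $\theta_2$ contributes $7(k+1)>6c(x)$. If $b\geq m$, then $\theta_1$ contributes $(2-\sqrt2)\sqrt{mb}$. Hence
\begin{equation}\label{bbound}
b(x)<7(k+1)\quad\text{and}\quad b(x)\leq\max\{m,\;105\,c(x)^2/m\}.
\end{equation}
Let $o$ be a centroid of $U_C$, that is, a node all of whose branches have $\|U'\|\leq n/2$. Then $b(o)=n/2$, and (F1) follows.

For (F2), let $L$ be the set of nodes $x\wedge y$, where $x,y\in V(U_C)$ have cost at most $im$. This set contains all such $x$, and is closed under $\wedge$. By \eqref{meet} and \eqref{bbound}, $b(x)\leq420\,i^2m$ for all $x\in L$. If $o\in L$, then $n\leq840\,i^2m$ and $U_C$ itself is the required subtree.

Otherwise, since $L$ is closed under $\wedge$, the component of $U_C-L$ containing $o$ has at most two neighbours in $L$. For each such neighbour $x$, let $U_x$ be obtained from $U_C$ by deleting the branch of $x$ containing $o$. These subtrees cover $L$. Each $U_x$ lies in a branch of $o$, so $\|U_x\|\leq n/2$. Thus the deleted branch is a heaviest branch of $x$, and $\|U_x\|=b(x)\leq420\,i^2m$.
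\end{proof}

We now count the forced vertices that a fine set leaves behind. The first paragraph of the proof is the matching argument behind Lemma~\ref{Growth}.

\begin{lem}\label{Count}
Suppose that $s\geq2$, that $G$ is $(s,t)$-scattered, and that $\rho(G)\leq\rho\leq k$. Let $r:=\min\{\rho,k-1\}$ and $m:=k-r+\lceil r/s\rceil$. If $Z$ is $m$-fine, then $|F(D)|=O(t\nu+\rho k)$ for every component $D$ of $G-Z$.
\end{lem}

\begin{proof}
Let $C$ be the $Z$-piece containing $D$, and let $S:=N_H(C)$. So $N_G(D)\subseteq S$ and $|S|\leq29k$. Take a maximal matching between $F(D)$ and the pairs of vertices in $S$, where a vertex may be matched to any pair of its neighbours in $G$. The matched pairs form a graph $Q$ on $S$ whose $1$-subdivision, apart from isolated vertices, is in $G$. So $Q$ is $\rho$-degenerate, and at most $29\rho k$ vertices are matched. By maximality, each unmatched $v\in F(D)$ is adjacent to all of some $s$-clique $A_v$ of $Q$. Since $D$ is connected in $G-A_v$, each clique is used by fewer than $t$ vertices.

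If $k\geq2\rho$, then $Q$ has at most $29k\binom\rho{s-1}\leq58\nu$ cliques of size $s$, and we are done. So assume $k<2\rho$. Discard the vertices of $F(D)$ that lie in $\beta_{\tp(u)}$ for some $u\in S$. There are at most $k|S|\leq58\rho k$ of them. For adjacent vertices, one lies in the top bag of the other. So each remaining unmatched vertex $v$ has $A_v\subseteq\beta_{\tp(v)}$.

It now suffices to show that $|\mathcal A|=O(\nu)$, where $\mathcal A$ is the set of $s$-cliques of $Q$ contained in a bag of $U_C$. We may assume $k\geq2$, as otherwise $\mathcal A$ is empty. Let $Q'$ be the spanning subgraph of $Q$ formed by the edges contained in bags of $U_C$. The sets $\beta_x\cap Z$ for $x\in V(U_C)$ have size at most $k$ and form a tree-decomposition of $Q'$. So $Q'$ is $r$-degenerate. Note also that
\[\nu=\tbinom rs+(k-r)\tbinom r{s-1},\]
which is Pascal's identity when $\rho=k$.

For $A\in\mathcal A$, let $x(A)$ be the highest node of $U_C$ whose bag contains $A$. Say $A$ has \defn{level} $i$ if $(i-1)m<c(x(A))\leq im$. By (F2), each clique of level $1$ lies in one of two sets of at most $k+840m$ vertices. By \eqref{cliques} applied in $Q'$, there are at most $2\nu+1680\,m\binom r{s-1}$ such cliques.

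Suppose that $A$ has level $i\geq2$. Then $x(A)\neq x_C$, so $x(A)=\tp(u)$ for some $u\in A$. By (F2) there are at most $1680\,i^2m$ choices for $u$. The other $s-1$ vertices of $A$ are chosen from $(\beta_{\tp(u)}\cap Z)\setminus\{u\}$, which has size at most
\[k-(i-1)m\leq r\Big(1-\frac{i-1}s\Big)\leq re^{-(i-1)/s}.\]
So there are at most $e^{-(i-1)(s-1)/s}\binom r{s-1}\leq e^{-(i-1)/2}\binom r{s-1}$ choices for them. Since $\sum_ii^2e^{-i/2}$ converges, $|\mathcal A|=O(\nu+m\binom r{s-1})$. Finally, $\frac rs\binom r{s-1}\leq\binom rs+\binom r{s-1}$ and $k-r\geq1$, so
\[m\tbinom r{s-1}\leq\tbinom rs+(k-r+2)\tbinom r{s-1}\leq3\nu.\qedhere\]
\end{proof}

\subsection{Building the Partition}

To bound the degree we merge components into groups, as is done in \cite{DKKW}. The next lemma controls the neighbourhoods of the groups. Fix a depth-first walk of $U$ that starts at the root and traverses each edge twice. Order the $Z$-pieces $C$ by the time at which the walk first reaches $x_C$.

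\begin{lem}\label{Group}
Let $X\subseteq Z$ and $h\in\NN$, and suppose that $\|U_C\|_X\leq h$ for every $Z$-piece $C$. Then the sequence of $Z$-pieces splits into at most $1+3|X|/h$ intervals, such that the union of the pieces in each interval has at most $k+1+2h$ neighbours in $X$ in the graph $H$.
\end{lem}

\begin{proof}
Charge $1$ to each step between $\tp(u)$ and its parent, for $u\in X\setminus R$. Charge $\|U_C\|_X$ to the step that first reaches $x_C$. No step is charged in both ways, since $x_C$ is the top of a vertex outside $Z$. So each step has charge at most $h$, and the total is at most $3|X|$. Cut the walk greedily into segments of charge at most $2h$. All but the last have charge more than $h$.

Consider the pieces $C$ for which $x_C$ is first reached in a given segment. A vertex of $X$ adjacent to $C$ is in $\beta_{x_C}$ or is counted by $\|U_C\|_X$. A vertex of $X$ in a bag visited by the segment is in the highest such bag, or causes a charge of the first kind. The bound follows.
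\end{proof}

Say $W\geq k$ is \defn{admissible} if, for some $m\in\NN$, every $m$-fine set $Z$ and every component $D$ of $G-Z$ satisfy $|F(D)|\leq W$.

\begin{thm}\label{General}
Suppose that $W$ is admissible, that $\lambda\geq1$, and that $|N_G^{\geq s}(X)|\leq\lambda(|X|+W)$ for all $X\subseteq V(G)$. Then $G$ has a clean $(s-1)$-quasi-tree-partition of width $O(W)$, degree $O(\lambda+W/k)$, and weight less than $k+k^2/W+3$.
\end{thm}

\begin{proof}
Call a non-empty set $D\subseteq V(G)$ \defn{good} if $|N_G(D)|\leq29(k+1)$ and $|F(D)|\leq2W$. In particular, $V(G)$ is good. Let $q:=\lceil k^2/2W\rceil$. For each good set $D$ we find a non-empty set $B$ with $F(D)\subseteq B\subseteq D$ and $|B|=O(W)$, and a partition of $D\setminus B$ into $O(\lambda+W/k)$ good sets. There will be no edges between these sets, and each will have at most $k+1+2q$ neighbours in $N_G(D)$.

This suffices. Recursing from $V(G)$ produces a rooted tree with a good set $D_x$ and a bag $B_x$ at each node. Every edge lies within a bag or joins the bags of a node and an ancestor. Let $y$ be a child of $x$. The far neighbours of $v\in B_y$ are its neighbours outside $D_x$. There are at most $s-1$ of them, since $v\notin F(D_x)$. The load of $y$ is $N_G(D_y)\cap N_G(D_x)$, which has size at most $k+1+2q<k+k^2/W+3$.

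So let $D$ be good, and let $S:=N_G(D)$. Starting from $U$, repeatedly select a lowest node whose remaining subtree $U'$ has $\|U'\|_S\geq q$, and delete that subtree. At most $|S|/q=O(W/k)$ nodes are selected. So the union $Y_0$ of their bags has size $O(W)$. Pick any $v_0\in D$, and apply Lemma~\ref{Fine} to
\begin{equation}\label{Ydef}
Y:=R\cup S\cup F(D)\cup Y_0\cup\{v_0\}.
\end{equation}
We obtain an $m$-fine set $Z\supseteq Y$ of size $O(W)$, where $m$ witnesses that $W$ is admissible. Let $B:=Z\cap D$. Since $S\subseteq Z$, each component of $G[D]-B$ is a component of $G-Z$, and so has at most $W$ forced vertices.

No subtree $U_C$ contains a selected node, so $\|U_C\|_S\leq q$ for each $Z$-piece $C$. Apply Lemma~\ref{Group} with $(X,h)=(S,q)$ and with $(X,h)=(Z,14(k+1))$, and take the common refinement. This gives $O(W/k)$ intervals. The union of the pieces in each has at most $k+1+2q$ neighbours in $S$, and at most $29(k+1)$ neighbours in total.

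Within each interval, greedily merge the components of $G[D]-B$ that lie in its pieces into sets with at most $2W$ forced vertices. All but one set per interval has more than $W$ forced vertices. These sets are good. Their forced vertices lie in $N_G^{\geq s}(Z\setminus R)$, which has size $O(\lambda W)$. So there are $O(\lambda+W/k)$ sets, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{Count}, some $W$ with $\rho k\leq W=O(t\nu+\rho k)$ is admissible. By Lemma~\ref{Growth}, Theorem~\ref{General} applies with $\lambda:=\rho+t\binom\rho{s-1}$. We have $W/k=O(\lambda)$ by \eqref{nuupper}, and $k^2/W\leq k/\rho$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{TW}]
The upper bounds follow from Theorem~\ref{Main} and \eqref{absorb} with $\rho=k$. For $t\geq5$, optimality is Theorem~\ref{Lower}. For $t\leq4$ we have $k+3=o(\binom ks)$ as $k\to\infty$. So for large $k$ it is the width that is large in Theorem~\ref{Lower}, and for bounded $k$ the claim is trivial.
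\end{proof}

\section{Structural Results II}\label{SecII}

This section proves Theorem~\ref{Scattered} and Corollary~\ref{Surface}, keeping the notation of Section~\ref{SecI}. The exact bound on the weight comes from one more separator lemma.

\begin{lem}\label{Exact}
Let $S\subseteq V(G)$, and let $C$ be an $(S\cup R)$-piece. There is a set $Y_0\subseteq C$ with $|Y_0|\leq2|S|+1$ such that each component of $H[C]-Y_0$ has at most $k-1$ neighbours in $S$.
\end{lem}

\begin{proof}
Measure costs with respect to $S\cup R$. Starting from $U_C$, repeatedly select a lowest node $x$ such that the bags of its remaining subtree $U'$ contain at least $k$ vertices of $S\cup R$. Add $\beta_x\setminus(S\cup R)$ to $Y_0$, and delete $U'$. Stop when there is no such node.

The nodes whose bags meet a given component of $H[C]-Y_0$ form a subtree with no selected node. So they lie in the subtree of a child of a selected node at the time of its selection, or in the part of $U_C$ that is never deleted. In both cases their bags contain at most $k-1$ vertices of $S$.

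Consider a selected node $x\neq x_C$, with subtree $U'$. Let $g$ be the number of vertices of $S$ whose top is in $U'-x$. Then $k\leq(k+1-c(x))+g$. So if $c(x)\geq2$, then $c(x)\leq2g$. Suppose that $c(x)=1$. Since $C$ is connected and $x\neq x_C$, the bags of $x$ and its parent share a vertex of $C$. Thus $x$ is the top of a vertex of $S$. In both cases $c(x)\leq2\|U'\|_S$. The deleted subtrees are disjoint and $c(x_C)=1$, so $|Y_0|\leq2|S|+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Scattered}]
By Lemma~\ref{Count}, some $W=O(t\nu+\rho k)$ is admissible. Run the recursion from the proof of Theorem~\ref{General} without merging components, so that each good set $D\neq V(G)$ that arises is connected. For $D=V(G)$, take $Y_0:=\emptyset$. Otherwise, with $S:=N_G(D)$, the set $D$ lies in a single $(S\cup R)$-piece, and we take $Y_0$ from Lemma~\ref{Exact}.

The set $Y$ in \eqref{Ydef} again has size $O(W)$, and hence so do $Z$ and $B$. Each component of $G[D]-B$ is good, by (F1) and admissibility. It has at most $k-1$ neighbours in $S$, by the choice of $Y_0$. So the width is $O(W)$ and the weight is at most $k-1$.
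\end{proof}

\begin{proof}[Proof of Corollary~\ref{Surface}]
Let $X\subseteq V(G)$ and $N:=N_G^{\geq3}(X)$. Euler's formula, applied to the bipartite subgraph between $X$ and $N$, gives $3|N|\leq2(|X|+|N|+g)$. So $|N|\leq2|X|+2g$. By (F1), $W:=58k+2g$ is admissible for $s=3$. Now apply Theorem~\ref{General} with $\lambda=2$.
\end{proof}

\end{document}
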